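# Finite images of affine surfaces with $ML(S)=\mathbb C$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:X\to Y$ be a finite surjective morphism of normal complex affine surfaces, and suppose that the Makar-Limanov invariant of $X$ is trivial. We prove that if $Y$ is smooth, then its Makar-Limanov invariant is also trivial. This solves the descent problem for $ML_0$ surfaces studied by Gurjar, Masuda, Miyanishi and Russell, with no restriction on $f$. For normal $Y$ exactly one of the following holds: 1. $ML(Y)=\mathbb C$; 2. $Y$ is singular, has no nontrivial $\mathbb C^+$-action, and is the quotient of a surface with trivial invariant by a finite group acting freely outside a finite set. The second case occurs. Descent fails for smooth threefolds.

## 1. Introduction

The Makar-Limanov invariant $ML(S)$ of a complex affine variety $S$, also written $AK(S)$, is the intersection of the kernels of all locally nilpotent derivations of $\mathcal O(S)$. For a surface, $ML(S)=\mathbb C$ means that $S$ has two $\mathbb C^+$-actions with different general orbits. Smooth surfaces with this property are called $ML_0$ surfaces. They include the plane, the smooth surfaces $xy=p(z)$, and the complements of ample sections in Hirzebruch surfaces.

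This paper concerns the following question.

**Question.** *Let $f:X\to Y$ be a finite surjective morphism of smooth affine surfaces. Does $ML(X)=\mathbb C$ imply $ML(Y)=\mathbb C$?*

For $X=\mathbb C^2$ the answer is classical. By theorems of Miyanishi [Mi] and of Gurjar and Shastri [GS1], [GS2], a normal finite image of the plane is a quotient $\mathbb C^2/G$, and a smooth one is the plane. Finite images of $\mathbb C\times\mathbb C^*$ were studied by Furushima [Fu]. The smooth finite images of $\mathbb C^*\times \mathbb C^*$ were recently classified by Hajra [Ha].

For the whole class of $ML_0$ surfaces, the problem goes back to Gurjar, Masuda, Miyanishi and Russell [GMMR]. They treat descent under additional hypotheses, such as $f$ being étale or Galois. To our knowledge, the general case has remained open.

An action on $X$ need not be compatible with $f$, so there is nothing to push down. The fundamental group at infinity, which is the main tool for $X=\mathbb C^2$, does not decide the question either. It is finite cyclic for the surface $x^2y=z^2-1$, whose invariant is $\mathbb C[x]$.

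We show that the answer is yes, and we determine what happens for normal surfaces. Some assumption on the singularities is necessary. For $n\ge2$, the surface
$$Y_n=\{w^2=s(u^2-4s^n+4)\}\subset\mathbb C^3$$
has only two nodes and is doubly covered by the $ML_0$ surface $xy=z^{2n}-1$. Yet it has no nontrivial $\mathbb C^+$-action.

## 2. Definitions and known facts

Surfaces are irreducible and normal, and finite morphisms are surjective. We denote by $\mathcal A$ the class of affine surfaces $S$ with $ML(S)=\mathbb C$. Units lie in $ML(S)$, so these surfaces have only constant units.

**Definition.** A *completion* of an affine surface $S$ is a projective surface $W$ containing $S$ as an open subset. Its boundary $D=W\setminus S$ is a connected curve. The completion $(W,D)$ is *good* if $W$ is smooth along $D$ and $D$ has simple normal crossings. If, moreover, $D$ is a chain of rational curves, it is called a *zigzag*.

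**Definition.** Let $C$ be a curve on a surface $W$. A point $p\in C$ is *cyclic of order $n$* if, analytically,
$$(W,C,p)\cong(\mathbb C^2,\{b=0\},0)/\mu_n,\qquad \zeta\cdot(a,b)=(\zeta a,\zeta^l b),\quad \gcd(l,n)=1.$$

The curve $C$ is smooth at such a point. The surface is smooth there exactly when $n=1$.

**Definition.** Let $(W,D)$ be a good completion and $C$ a component of $D$. A *branch* at $C$ is a connected component of the union of the other components of $D$. For $p\in C$ we put

- $n(p)=1$ if no branch passes through $p$;
- $n(p)=n$ if the branch through $p$ is negative definite and its contraction is a cyclic point of order $n$ on the image of $C$;
- $n(p)=\infty$ otherwise.

Here contraction means analytic contraction to a normal point, which exists by Grauert's criterion [BHPV, III.2]. The function $n$ on $C$ is unchanged by blow-ups of boundary points.

**Definition.** The boundary $D$ is a *fork* with centre $C$ if $C\cong\mathbb P^1$ has exactly three branches, and these contract to cyclic points of orders $n_1,n_2,n_3\ge2$ with $\sum 1/n_i>1$.

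We use three known facts.

**(A) Zigzags.** An affine surface $S\not\cong\mathbb C\times\mathbb C^*$ belongs to $\mathcal A$ if and only if it can be completed by a zigzag. See [Gi], [Be], [BML] for smooth surfaces and [Du] for normal ones. For $S\in\mathcal A$, the zigzag $C_0+\dots+C_r$ can be chosen with $C_0^2=C_1^2=0$ and $C_i^2\le-2$ for $i\ge2$ ([GD], [Du], [FKZ]).

Blowing up $C_0\cap C_1$ and contracting the proper transform of $C_0$ lowers $C_1^2$ by one. Doing this twice gives a good completion $(V_0,B_0)$ with
$$B_0=C_0+C_1+\dots+C_r\ \text{ a zigzag},\qquad C_i^2\le-2\quad(i\ge1).\tag1$$

**(B) Hirzebruch–Jung theory** [BHPV, III.5]. Cyclic points are exactly the germs of toric surfaces at a fixed point, with one of the two invariant curves marked. The minimal resolution of a singular cyclic point is a chain of rational curves attached transversally to $C$ at one end. Conversely, a negative definite chain of this shape contracts to a cyclic point. A finite normal cover of a toric germ, unramified outside the invariant curves, is toric. Hence a finite normal cover of a cyclic point, unramified outside $C$, has only cyclic points on the preimage of $C$.

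**(C) The fundamental group at infinity** [Mu]. The group $\pi_1^\infty(S)$ is the fundamental group of a punctured tubular neighbourhood of the boundary of a good completion. It is cyclic if this boundary is a zigzag.

Suppose instead that $S$ has a completion whose boundary is a smooth curve of genus $g$ consisting of cyclic points, with $k$ of them singular on the surface. Then $\pi_1^\infty(S)$ surjects onto the orbifold fundamental group of this curve, the points being weighted by their orders. In particular, $\pi_1^\infty(S)$ can be cyclic only if $g=0$ and $k\le2$.

In Section 3 we describe all finite images of surfaces in $\mathcal A$ (Theorem 1). In Section 4 we deduce that:

1) a smooth finite image of a surface in $\mathcal A$ belongs to $\mathcal A$ (Theorem 2);

2) the smooth hypersurfaces among these images are exactly the surfaces $xy=p(z)$ (Theorem 3).

A curve and its proper transforms are denoted by the same letter.

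## 3. Characterization of finite images of surfaces with $ML(S)=\mathbb C$

We begin with the behaviour of cyclic points under finite maps. The first assertion below is a special case of the familiar fact that purely log terminal singularities descend. We give a direct proof, which also yields the divisibility that we need.

**Proposition 1.** *Let $g:(V,C',p')\to(W,C,p)$ be a finite map of normal surface germs, with $g^{-1}(C)=C'$ as sets. Suppose that $p'$ is cyclic of order $n'$. Then $p$ is cyclic, and its order divides $n'e$, where $e$ is the local degree of $C'\to C$.*

*Proof of Proposition 1.* Compose $g$ with the quotient map $\mathbb C^2\to V$. This multiplies $e$ by $n'$, so we may assume that $V=(\mathbb C^2,0)$ and $C'=\{b=0\}$.

We first follow Brieskorn [Br]. A punctured ball is simply connected and $g$ is finite, so the local fundamental group $\Gamma$ of $(W,p)$ is finite. The universal cover of the punctured germ extends to a normal germ $\widetilde W$, which is smooth by Mumford's theorem [Mu]. Thus $W=\widetilde W/\Gamma$, the action is free outside the origin, and $g$ lifts to a finite map $h:V\to\widetilde W$.

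Let $F=0$ be a reduced equation of the preimage $\widetilde C$ of $C$. Since $h^{-1}(\widetilde C)=C'$, we may multiply $b$ by a unit so that $F\circ h=b^m$. Pull-back of forms gives a map
$$M=\Omega^2_{\widetilde W}/(dF\wedge\Omega^1_{\widetilde W})\longrightarrow \Omega^2_V/(d(b^m)\wedge\Omega^1_V)\cong\mathcal O_V/(b^{m-1}).$$
This map is injective, because the trace of holomorphic forms satisfies
$$\operatorname{Tr}(h^*\omega)=(\deg h)\,\omega,\qquad \operatorname{Tr}(h^*dF\wedge\eta)=dF\wedge\operatorname{Tr}\eta .$$

As $F$ is reduced, $M$ has finite length. As $h$ is finite, the image of $M$ is annihilated by a power of the coordinate $a$. But multiplication by $a$ is injective on $\mathcal O_V/(b^{m-1})$. Hence $M=0$, which means that $\widetilde C$ is smooth.

Now linearize $\Gamma$ so that $\widetilde C$ is a coordinate axis and the action is diagonal. Since $\Gamma$ acts freely outside the origin, it acts faithfully on each axis. So $p$ is cyclic of order $|\Gamma|$. The map $C'\to C$ factors through $\widetilde C\to C$, which has degree $|\Gamma|$. This proves the divisibility. $\square$

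Next let $X\in\mathcal A$, let $(V_0,B_0)$ be as in (1), and let $(V,B)$ be obtained from it by blow-ups of boundary points. Then $B$ is a tree of rational curves. Call a branch at a component of $B$ *outer* if it does not contain $C_0$.

**Proposition 2.** *Let $C'$ be any component of $B$. Every outer branch at $C'$ contracts to a cyclic point. At most one of these points has order greater than $1$.*

*Proof of Proposition 2.* By (1), the boundary components other than $C_0$ form a negative definite curve. This remains true after any blow-ups of boundary points.

Let $V'\to V_0$ be obtained by blowing up the image of $C'$ repeatedly, until $C'$ appears as a curve. We take $V'=V_0$ if $C'$ is already a component of $B_0$. The morphism $V\to V_0$ factors through $V'$. Since the function $n$ on $C'$ is unchanged by further blow-ups, it suffices to prove the assertion on $V'$.

If all centres of $V'\to V_0$ are nodes of the boundary, then the boundary of $V'$ is a chain with $C_0$ at one end.

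Otherwise consider the last blow-up whose centre is a smooth point of the boundary. It attaches a new end vertex $E$ to a component $E^-$. Every later centre is a node lying on the most recent exceptional curve. So the later blow-ups only subdivide the edge from $E^-$ to $E$, and $C'$ lies on the resulting chain ending in $E$.

In both cases $C'$ has at most one outer branch on $V'$. This branch is a negative definite chain attached to $C'$ at one end, and (B) applies. $\square$

**Theorem 1.** *Let $f:X\to Y$ be a finite morphism of normal affine surfaces, with $X\in\mathcal A$. Then exactly one of the following holds.*

1. *$Y\in\mathcal A$.*
2. *$Y$ can be completed by a fork.*

*In the second case:*

- a) *$Y$ has no nontrivial $\mathbb C^+$-action;*
- b) *$Y\cong Z/G$, where $Z\in\mathcal A$ and $G$ is a finite group acting freely outside a finite set;*
- c) *$Y$ has a singular point whose local fundamental group has a finite quotient of even order.*

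*Proof of Theorem 1.* Lemmas 1–3 give the alternative and a). The idea is to apply the Hurwitz formula to the curve farthest from $C_0$ among those lying over a given boundary curve of $Y$. Lemmas 4 and 5 give b) and c).

**Lemma 1.** *Let $(W,D)$ be a good completion of $Y$, and let $C$ be a component of $D$. There are a nonconstant morphism $\varphi:\mathbb P^1\to C$ and points $q_0,q_1\in\mathbb P^1$ such that*
$$n(\varphi(q))<\infty\quad\text{for } q\ne q_0,\tag2$$
$$n(\varphi(q))\ \text{ divides }\ e(q)\quad\text{for } q\notin\{q_0,q_1\}.\tag3$$
*Here $e(q)$ is the ramification index of $\varphi$ at $q$. In particular, $C$ is rational.*

*Proof of Lemma 1.* Blow up boundary points of $(V_0,B_0)$ until $f$ extends to a morphism $\bar f:V\to W$. Since $f$ is finite, $\bar f^{-1}(D)=B$.

Among the components of $B$ mapping onto $C$, choose one, $C'$, at maximal distance from $C_0$ in the dual tree. Put $\varphi=\bar f|_{C'}$. No component of an outer branch at $C'$ maps onto $C$.

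Let $q_0$ be the point of $C'$ on the branch containing $C_0$. Let $q_1$ be the point on the outer branch of order greater than $1$ allowed by Proposition 2. If either branch is absent, choose the corresponding point arbitrarily.

Take $q\ne q_0$. If no branch of $D$ passes through $\varphi(q)$, there is nothing to prove. Otherwise let $T$ be that branch, and let $T'$ be the connected component of $\bar f^{-1}(T)$ containing $q$.

We claim that $T'$ is an entire outer branch. The set $\bar f^{-1}(T)$ is the support of a divisor. It lies in $B$ and does not contain $C'$. So $T'$ lies in an outer branch $T''$ attached at $q$. The image $\bar f(T'')$ is a connected curve in $D$ which meets $T$ and does not contain $C$. It therefore lies in $T$, and $T''=T'$.

Choose small connected neighbourhoods $N'$ of $T'$ and $N$ of $T$ such that $\bar f:N'\to N$ is proper and $N'\cap\bar f^{-1}(T)=T'$. This map is surjective, of some degree $\delta>0$. For a nonzero divisor $\Theta$ supported on $T$, its pull-back $\Theta'$ to $N'$ is nonzero and supported on $T'$. Since $T'$ is negative definite,
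$$\delta\,\Theta^2=(\Theta')^2<0.$$
Thus $T$ is negative definite as well.

Contract $T'$ and $T$. The preimage of the second point consists of the first alone, so we obtain a finite map of normal germs. The preimage of $C$ under this map is $C'$, because $\bar f^{-1}(D)=B$. By Proposition 2 the source is a cyclic point, of order $1$ if $q\ne q_1$. Proposition 1 now gives (2) and (3). $\square$

**Lemma 2.** *The surface $Y$ can be completed by a zigzag or by a fork.*

*Proof of Lemma 2.* Choose a good completion $(W,D)$ with the smallest possible number of boundary components. A branch contracting to a cyclic point of order $1$ could be blown down, giving a smaller good completion. Hence, on every component $C$, we have $n(p)>1$ at each point where $C$ meets another component.

By (2), at most one point of $C$ has $n(p)=\infty$. A branch meeting $C$ twice would give two such points, since the image of $C$ after a contraction would be singular. So $D$ has no cycles. By Lemma 1, it is a tree of rational curves.

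Suppose that $D$ is not a chain. Then some component $C$ meets the others at points $p_1,\dots,p_k$ with $k\ge3$. Put $n_i=n(p_i)$, take $\varphi$ from Lemma 1, and set
$$d=\deg\varphi,\qquad m_i=\#\varphi^{-1}(p_i).$$
The Hurwitz formula gives
$$m_1+\dots+m_j\ge(j-2)d+2\qquad(3\le j\le k).\tag4$$

Assume that one of the $n_i$, say $n_1$, is infinite. By (2), $\varphi^{-1}(p_1)=\{q_0\}$, so $m_1=1$. By (3), every point over $p_2$ or $p_3$, except possibly $q_1$, is ramified. Therefore
$$2d\ge2(m_2+m_3)-1,$$
and so $m_2+m_3\le d$. This gives $m_1+m_2+m_3\le d+1$, contrary to (4).

Thus all $n_i$ are finite. Each point $q\notin\{q_0,q_1\}$ over $p_i$ satisfies $1\le e(q)/n_i$. Each of the at most two remaining points satisfies $1<1+e(q)/n_i$. Summing, and using (4), we get
$$(k-2)d+2\le\sum_{i=1}^k m_i<d\sum_{i=1}^k\frac1{n_i}+2.$$
Hence $\sum1/n_i>k-2$. Since all $n_i\ge2$, it follows that $k=3$ and that $D$ is a fork. $\square$

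**Lemma 3.** *An affine surface completed by a fork has no nontrivial $\mathbb C^+$-action.*

*Proof of Lemma 3.* Let $(W,D)$ be the completion and $C$ the centre of the fork. A nontrivial action gives an $\mathbb A^1$-fibration over an affine curve. Extending it to a $\mathbb P^1$-fibration, we obtain a good completion $W_1$ whose boundary contains a smooth fibre $F$. This fibre has $F^2=0$ and meets the rest of the boundary in one point.

Take a good completion $W_2$ dominating both $W$ and $W_1$. On $W_2$, the boundary components other than $C$ form a negative definite curve. The total transform of $F$ has square zero, so its support contains $C$. Thus either $C=F$, or $C$ is exceptional over $W_1$.

In the first case $C$ meets the rest of the boundary of $W_1$ once. In the second case it meets the rest of the boundary at most twice on the surface where it first appears. In both cases $n(p)>1$ for at most two points of $C$. But the centre of a fork has three such points. $\square$

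The next lemma extends a covering from a neighbourhood of infinity to the whole surface. It adapts the method used for $X=\mathbb C^2$ by Gurjar and Shastri [GS1], [GS2].

**Lemma 4.** *We have $Y\cong Z/G$, where $Z$ is a normal affine surface with cyclic $\pi_1^\infty(Z)$, and $G$ is a finite group acting freely outside a finite set.*

*Proof of Lemma 4.* Choose punctured tubular neighbourhoods of infinity $U\subset U_0$ in $Y$ and $U_1$ in $X$ such that
$$U':=f^{-1}(U)\subset U_1\subset f^{-1}(U_0)$$
and $U\subset U_0$ is a homotopy equivalence.

The manifold $U'$ is connected. Indeed, each of its components maps onto $U$ and so is not relatively compact in $X$. Each therefore meets a fixed connected neighbourhood of infinity contained in $U'$.

The group $\pi_1(U_1)$ is cyclic by (C). Hence $H=f_*\pi_1(U')\subset\pi_1(U)$ is cyclic. Let $U_H\to U$ be the corresponding covering. The lift $h:U'\to U_H$ of $f$ is proper and has finite fibres, so it is surjective. In particular, the covering is finite.

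Consider the algebra
$$A=\{\alpha\in\mathcal O(X):\ \alpha|_{U'}\text{ is constant on the fibres of }h\}.$$
It contains $\mathcal O(Y)$ and is finite over it. It is also normal. An element of its fraction field that is integral over $A$ belongs to $\mathcal O(X)$ and is constant on the general fibres of $h$. Since $h$ is open, it is constant on all fibres.

For $\alpha\in\mathcal O(X)$, consider the holomorphic function
$$\alpha^\natural=(\operatorname{Tr}_h\alpha)\circ h\quad\text{on } U'.$$
The surface $X$ is normal and Stein, and $U'$ is connected with compact complement. By the Hartogs theorem for normal Stein spaces (see [MP]), $\alpha^\natural$ extends holomorphically to $X$.

The value of $\alpha^\natural$ at $x\in U'$ is a sum of $\deg h$ roots of the characteristic polynomial of $\alpha$ over $\mathcal O(Y)$, evaluated at $f(x)$. So $\alpha^\natural$ has polynomial growth and is regular on $X$. Thus $\alpha^\natural\in A$.

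Put $Z_0=\operatorname{Spec}A$, and let $(Z_0)_U$ be the preimage of $U$. The map $U'\to Z_0$ descends to a surjective holomorphic map $U_H\to(Z_0)_U$.

This map is also injective. Given distinct points $u_1,u_2\in U_H$ over the same point of $U$, choose $\alpha$ equal to $1$ on $h^{-1}(u_1)$ and to $0$ on $h^{-1}(u_2)$. Then $\alpha^\natural$ separates $u_1$ from $u_2$. Since $Z_0$ is normal, we conclude that $U_H\cong(Z_0)_U$.

So $Z_0\to Y$ is étale over $U$. Its branch locus is a compact algebraic subset of $Y$, hence a finite set.

Let $Z\to Y$ be the Galois closure of $Z_0\to Y$, with group $G$. It is étale outside the same finite set. As above, the preimage of $U$ in $Z$ is connected. It is a covering of $U_H$, so $\pi_1^\infty(Z)$ is a subgroup of $H$. $\square$

**Lemma 5.** *Suppose that $Y$ is completed by a fork. Then the surface $Z$ of Lemma 4 belongs to $\mathcal A$, and assertion* c) *holds.*

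*Proof of Lemma 5.* Contract the three branches of the fork. The singularities created are rational, so the resulting surface $\overline Y$ is projective [Ar]. Its boundary $C$ consists of cyclic points, exactly three of which are singular.

Let $\overline Z$ be the normalization of $\overline Y$ in $\mathbb C(Z)$, and let $\widetilde C$ be its boundary. Near $C$, this cover is unramified outside $C$. By (B), all points of $\widetilde C$ are cyclic. Hence the connected curve $\widetilde C$ is smooth and irreducible.

By (C), $\widetilde C$ is rational and contains at most two singular points of $\overline Z$. Resolving them gives a zigzag. Since $\widetilde C$ is irreducible, $Z$ has only constant units. So $Z\in\mathcal A$ by (A).

Let $K\subset G$ be the subgroup acting trivially on $\widetilde C$. Put
$$G_1=G/K,\qquad Z_1=Z/K,\qquad \overline Z_1=\overline Z/K.$$
Let $L\cong\mathbb P^1$ be the boundary of $Z_1$, and let $\Sigma=L\cap\operatorname{Sing}\overline Z_1$. At a smooth point of $\overline Z$ on $\widetilde C$, the group $K$ acts by reflections, so the quotient is smooth there. Hence $|\Sigma|\le2$. The group $G_1$ acts faithfully on $L$ and preserves $\Sigma$.

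Each of the three singular points of $\overline Y$ on $C$ is the image of a point of $\Sigma$ or of a point with nontrivial stabilizer in $G_1$. A nontrivial finite cyclic group acts freely on $\mathbb P^1$ outside two fixed points. Consequently, $G_1$ cannot be a cyclic group fixing $\Sigma$ pointwise.

It follows that $G_1$ contains an involution $\sigma$ with no fixed point in $\Sigma$:

- If $\Sigma=\emptyset$, then $G_1$ is a noncyclic finite subgroup of $PGL_2(\mathbb C)$, and so has even order.
- The case $|\Sigma|=1$ is impossible, because a finite subgroup of $PGL_2(\mathbb C)$ fixing a point is cyclic.
- If $|\Sigma|=2$, some element exchanges the two points. In a suitable coordinate it is $u\mapsto c/u$, an involution.

The involution $\sigma$ has exactly two fixed points on $L$, and both are smooth points of $\overline Z_1$. They are isolated fixed points, because $G_1$ acts freely on $Z_1$ outside a finite set. The differential of $\sigma$ at each of them is therefore $-\mathrm{id}$.

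Suppose that $\sigma$ has no fixed point in $Z_1$. Then it has exactly two fixed points on the minimal resolution $R$ of $\overline Z_1$. The holomorphic Lefschetz formula [AB] gives
$$\sum_i(-1)^i\operatorname{tr}\bigl(\sigma^*\mid H^i(R,\mathcal O_R)\bigr)=\sum_{\sigma(x)=x}\frac1{\det(1-d\sigma_x)}=\frac14+\frac14 .$$
The left side is an integer because $\sigma^2=1$. This is a contradiction.

So $\sigma$ fixes a point $z\in Z_1$. Let $y\in Y$ be its image. The map of punctured germs $(Z_1,z)\to(Y,y)$ is a connected Galois covering, whose group is the stabilizer of $z$ in $G_1$. This group has even order and is a quotient of the local fundamental group at $y$. In particular, $y$ is singular. $\square$

We can now finish the proof of Theorem 1. Since $\mathcal O(Y)\subset\mathcal O(X)$, the surface $Y$ has only constant units. By Lemma 2 and (A), either $Y\in\mathcal A$ or $Y$ is completed by a fork. Lemma 3 proves a) and shows that the two cases exclude each other. Lemmas 4 and 5 prove b) and c). $\square$

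**Corollary of Theorem 1.** *A normal affine surface is a finite image of a surface in $\mathcal A$ if and only if it is the quotient of a surface in $\mathcal A$ by a finite group acting freely outside a finite set.*

We now check the example from the Introduction. For $n\ge2$, let
$$X_n=\{xy=z^{2n}-1\},\qquad \iota(x,y,z)=(y,x,-z).$$
The locally nilpotent derivations $x\partial_z+2nz^{2n-1}\partial_y$ and $y\partial_z+2nz^{2n-1}\partial_x$ show that $X_n\in\mathcal A$.

The involution $\iota$ has two fixed points. Its invariants are generated by $u=x+y$, $w=(x-y)z$ and $s=z^2$. Thus $X_n/\iota=Y_n$, and $Y_n$ has two nodes.

Complete $X_n$ to the surface $\{xy=z^{2n}-v^{2n}\}\subset\mathbb P(n,n,1,1)$. The boundary $\{v=0\}$ is a smooth rational curve. It passes through two singular points, both cyclic of order $n$, and $\iota$ exchanges them. The two fixed points of $\iota$ on the boundary are isolated, so they give cyclic points of order $2$ on the quotient.

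Hence $Y_n$ is completed by a fork of type $(2,2,n)$. By Lemma 3, $ML(Y_n)=\mathcal O(Y_n)$.

## 4. Corollaries for smooth surfaces and hypersurfaces

**Theorem 2.** *Let $f:X\to Y$ be a finite morphism of normal affine surfaces with $ML(X)=\mathbb C$. Then $ML(Y)=\mathbb C$ in each of the following cases:*

1. *$Y$ is smooth;*
2. *all local fundamental groups of $Y$ have odd order;*
3. *$Y$ admits a nontrivial $\mathbb C^+$-action.*

*Proof of Theorem 2.* Each hypothesis excludes the second case of Theorem 1. The first two contradict c), and the third contradicts a). $\square$

The first case answers the Question of the Introduction.

**Theorem 3.** *A smooth hypersurface $Y\subset\mathbb C^3$ is a finite image of a surface in $\mathcal A$ if and only if $Y\cong\{xy=p(z)\}$ for a nonconstant polynomial $p$ with simple roots.*

*Proof of Theorem 3.* The surfaces $xy=p(z)$ belong to $\mathcal A$, and each is a finite image of itself. Conversely, Theorem 2 gives $ML(Y)=\mathbb C$. Bandman and Makar-Limanov proved, using the canonical class, that a smooth hypersurface with trivial invariant has the stated form [BML, Theorem 1 and the proof of Lemma 5]. $\square$

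For example, let $S_m=\{x^my=z^2-1\}$. These surfaces have isomorphic cylinders (Danielewski; see [Fi]), and $(x,y,z)\mapsto(x^m,y,z)$ is a finite morphism $S_m\to S_1$. For $m\ge2$ we have $ML(S_m)=\mathbb C[x]$ by [ML2]. So no surface in $\mathcal A$ maps finitely onto $S_m$, and in particular $S_1$ does not.

**Remark 1.** Descent fails for smooth threefolds. The Russell cubic
$$Y=\{x+x^2y+z^2+t^3=0\}$$
has $ML(Y)=\mathbb C[x]$ by [ML1]. Let $X$ be its double cover given by $y=-w^2$. In the coordinate $\xi=z-xw$,
$$X=\{x(1+2\xi w)+\xi^2+t^3=0\}.$$
The partial derivatives with respect to $x,w,\xi$ have no common zero, so $X$ is smooth. The derivations
$$(1+2\xi w)\,\partial_t-3t^2\,\partial_x,\qquad 2\xi x\,\partial_t-3t^2\,\partial_w$$
are locally nilpotent on $\mathcal O(X)$ and span $\ker d\xi$ at a general point. Their conjugates by the covering involution span $\ker d(z+xw)$. These two planes are distinct, so the four derivations span the tangent space at a general point. Hence $ML(X)=\mathbb C$.

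**Remark 2.** Descent also fails for smooth surfaces over an algebraically closed field $k$ of characteristic $p>0$, where the invariant is defined using additive group actions. The map $(x,y,z)\mapsto(x,y^p,z^p)$ is a finite morphism from $\{xy=z^2-z\}$ onto $\{x^py=z^2-z\}$. The first surface has trivial invariant, while the second has invariant $k[x]$ by [Cr].

## References

[Ar] M. Artin, *Some numerical criteria for contractability of curves on algebraic surfaces*, Amer. J. Math. 84 (1962).

[AB] M. F. Atiyah, R. Bott, *A Lefschetz fixed point formula for elliptic complexes II*, Ann. of Math. 88 (1968).

[BML] T. Bandman, L. Makar-Limanov, *Affine surfaces with $AK(S)=\mathbb C$*, Michigan Math. J. 49 (2001). Numbering refers to the arXiv version.

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact complex surfaces*, 2nd ed., Springer, 2004.

[Be] J. Bertin, *Pinceaux de droites et automorphismes des surfaces affines*, J. Reine Angew. Math. 341 (1983).

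[Br] E. Brieskorn, *Rationale Singularitäten komplexer Flächen*, Invent. Math. 4 (1968).

[Cr] A. Crachiola, *On automorphisms of Danielewski surfaces*, J. Algebraic Geom. 15 (2006).

[Du] A. Dubouloz, *Completions of normal affine surfaces with a trivial Makar-Limanov invariant*, Michigan Math. J. 52 (2004).

[Fi] K.-H. Fieseler, *On complex affine surfaces with $\mathbb C^+$-action*, Comment. Math. Helv. 69 (1994).

[FKZ] H. Flenner, S. Kaliman, M. Zaidenberg, *Birational transformations of weighted graphs*, in: Affine algebraic geometry, Osaka Univ. Press, 2007.

[Fu] M. Furushima, *Complex surfaces properly dominated by $\mathbb C\times\mathbb C^*$*, Math. Ann. (1989).

[Gi] M. H. Gizatullin, *Quasihomogeneous affine surfaces*, Math. USSR Izv. 5 (1971).

[GD] M. H. Gizatullin, V. I. Danilov, *Automorphisms of affine surfaces I*, Math. USSR Izv. 9 (1975).

[GMMR] R. V. Gurjar, K. Masuda, M. Miyanishi, P. Russell, *Affine lines on affine surfaces and the Makar-Limanov invariant*, Canad. J. Math. 60 (2008).

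[GS1] R. V. Gurjar, A. R. Shastri, *The fundamental group at infinity of affine surfaces*, Comment. Math. Helv. 59 (1984).

[GS2] R. V. Gurjar, A. R. Shastri, *A topological characterization of $\mathbb C^2/G$*, J. Math. Kyoto Univ. 25 (1985).

[Ha] B. Hajra, *Smooth affine surfaces properly dominated by $\mathbb C^*\times\mathbb C^*$*, arXiv:2608.04214.

[ML1] L. Makar-Limanov, *On the hypersurface $x+x^2y+z^2+t^3=0$ in $\mathbb C^4$ or a $\mathbb C^3$-like threefold which is not $\mathbb C^3$*, Israel J. Math. 96 (1996).

[ML2] L. Makar-Limanov, *On the group of automorphisms of a surface $x^ny=P(z)$*, Israel J. Math. 121 (2001).

[MP] J. Merker, E. Porten, *The Hartogs extension theorem on $(n-1)$-complete complex spaces*, J. Reine Angew. Math. 637 (2009).

[Mi] M. Miyanishi, *Normal affine subalgebras of a polynomial ring*, in: Algebraic and topological theories, Kinokuniya, 1986.

[Mu] D. Mumford, *The topology of normal singularities of an algebraic surface and a criterion for simplicity*, Publ. Math. IHÉS 9 (1961).
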